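\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[allcolors=blue,colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\pl}{pl}
\DeclareMathOperator{\diag}{diag}

\title{The D\k{a}bkowski-Ishiwata-Przytycki $(2,2)$-move conjecture for all links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Harikae, Nakanishi, and Uchida conjectured in 1992 that $(2,2)$-moves reduce every link to a trivial link. After this was disproved with Burnside groups, D\k{a}bkowski, Ishiwata, and Przytycki conjectured in 2005 that the statement becomes true if one more move, the insertion of the $3$-braid $(\sigma_1\sigma_2)^6$, is allowed. In this article we prove their conjecture, its analogue for $(2,3)$-moves, and a version for tangles at every prime $p\geq5$. For every $n$ prime to $6$ we also classify links up to $n$-moves and the extra move: the Goeritz form modulo $n$ is a complete invariant. The proofs take place in finite quotients of braid groups, in which the central $5$-braid behind the Chen link becomes trivial.
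\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

In 1992, Harikae, Nakanishi, and Uchida proposed that every link can be reduced to a trivial link by $(2,2)$-moves. Their conjecture, and the same question for $(2,3)$-moves, appear next to the Montesinos-Nakanishi $3$-move conjecture in Problem 1.59 of Kirby's list \cite{Kir}. All of these are rational moves. A \emph{$p/q$-move} exchanges the $0$-tangle in a ball with the rational tangle $p/q$. An $n$-move is an $n/1$-move, and an $(s,q)$-move is an $(sq+1)/q$-move \cite{P-1}. Our links are unoriented, and the mirror image of an allowed move is always allowed.

Write $\Delta_k^2=(\sigma_1\cdots\sigma_{k-1})^k$ for the full twist in the braid group $B_k$. A \emph{$\Delta_k^4$-move} exchanges the trivial $k$-braid in a ball with $\Delta_k^4$. Using Burnside groups, D\k{a}bkowski and Przytycki showed that the closure of $\Delta_3^4=(\sigma_1\sigma_2)^6$ cannot be reduced to a trivial link by $p/q$-moves for any prime $p\geq5$ \cite{DP2}. Thus the 1992 conjecture is false. D\k{a}bkowski, Ishiwata, and Przytycki then proved the following statement for closed $3$-braids and conjectured it in general.

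\begin{conjecture}[\cite{DIP}]\label{conj}
Every link can be reduced to a trivial link by $(2,2)$-moves and $\Delta_3^4$-moves.
\end{conjecture}

The closest earlier results are the following. Nakanishi showed that links with the same linking matrix modulo $2$ are related by $4$-moves and $\Delta_3^4$-moves; see \cite[Theorem 1.16]{P-2}. Wajnryb \cite{Waj}, extending work of Assion \cite{Ass}, presented symplectic groups over $\F_p$ as quotients of braid groups by relations on up to five strands. He deduced that $3$-moves and $\Delta_5^4$-moves reduce every link to a trivial link; see \cite[Section 9]{P-Ts}. Banerjee and Huxford found generators for the congruence subgroups of braid groups at every level \cite{BH}.

Also related is the classification of links up to 20 crossings modulo $3$-moves by Bakshi, Burton, Guo, Ibarra, Montoya-Vega, Mukherjee, and Przytycki \cite{BBGIMMP}. Following Chen \cite{Che}, they convert the hardest diagrams into braids and decide them in Coxeter's finite group $C_5=B_5/(\sigma_1^3)$ \cite{Cox}. The only obstruction there is the Chen link, which is $3$-move equivalent to the closure of the central braid $\Delta_5^4$. We also decide links in a finite quotient of the braid group, and we meet the same braid as the only possible obstruction. The main step is to show that it disappears when $3$ is invertible. The quotient is then finite for every odd number of strands, so no bound on the number of crossings is needed.

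Call two symmetric matrices over $\Z$ or $\Z/n$ \emph{stably congruent} if they are connected by the operations $S\leftrightarrow QSQ^T$ with $\det Q=\pm1$, and $S\leftrightarrow S\oplus(\pm1)$. An $m$-tangle has $2m$ endpoints and may have closed components. We prove the following.

\begin{theorem}[Main Theorem]\label{Main} \
\begin{enumerate}
\item[(1)] Conjecture \ref{conj} is true. Every link can also be reduced to a trivial link by $(2,3)$-moves, $(3,2)$-moves, and $\Delta_3^4$-moves.
\item[(2)] Let $n\geq3$ be odd. Two links are related by $n$-moves, $\Delta_3^4$-moves, and $\Delta_5^4$-moves if and only if their Goeritz matrices are stably congruent modulo $n$. The $\Delta_5^4$-moves can be omitted from this statement if and only if $3\nmid n$.
\item[(3)] Let $p\geq5$ be prime and $m\geq1$. Allow $\Delta_3^4$-moves and all $p/q$-moves with $p\nmid q$. Then every $m$-tangle is equivalent to a rational $m$-tangle, possibly with additional trivial components, and the rational $m$-tangles form exactly $\prod_{i=1}^{m-1}(p^i+1)$ classes.
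\end{enumerate}
\end{theorem}

Przytycki asked whether $p/q$-moves reduce all $m$-tangles to a finite list, up to trivial components \cite[Problem 1.12]{P-1}. Part (3) gives the exact size of such a list once the $\Delta_3^4$-move is added. Along the way we obtain a presentation of $\Sp_{2g}(\Z/n)$ with only two relations beyond those of the braid group (Corollary \ref{presentation}).

\section{Method}

We first identify the finite quotient of the braid group defined by our moves. We then find the elements of this quotient that do not change a plat. Throughout, $n\geq3$ is odd. We write $L\approx_n L'$ if $L$ and $L'$ are related by isotopy, $n$-moves, $\Delta_3^4$-moves, and $\Delta_5^4$-moves.

\subsection{Symplectic quotients of braid groups}

Give $\Z^{2g}$ a basis $e_1,\dots,e_{2g}$ and the alternating form with $\langle e_i,e_{i+1}\rangle=1$ and $\langle e_i,e_j\rangle=0$ for $|i-j|\geq2$. Let $t_v(x)=x+\langle x,v\rangle v$. The reduced Burau representation at $-1$ is
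\[
\rho\colon B_{2g+1}\to\Sp_{2g}(\Z),\qquad \rho(\sigma_i)=t_{e_i}.
\]
We denote its reduction modulo $n$ by $\rho_n$. Put
\[
u_i=e_{2i-1},\qquad a_i=u_1+\dots+u_i,\qquad b_i=e_{2i}.
\]
Then $a_1,\dots,a_g,b_1,\dots,b_g$ is a symplectic basis, and block matrices refer to this basis. Let $A$ be the Lagrangian spanned by the $a_i$, or equivalently by the $u_i$. The transvections $t_v$ with $v\in A$ commute, and $t_v\mapsto v^2$ identifies the group they generate with an additive subgroup of the symmetric square of $A$. We will also use that $\rho((\sigma_i\sigma_{i+1})^3)$ is $-1$ on the span of $e_i,e_{i+1}$ and $+1$ on its orthogonal complement.

Let $\Sp[k]$ be the kernel of $\Sp_{2g}(\Z)\to\Sp_{2g}(\Z/k)$. We rely on four published results.

\begin{theorem}\label{known}
Let $g\geq2$.
\begin{enumerate}
\item[(1)] \textup{(A'Campo \cite{AC})} The image of $\rho$ contains $\Sp[2]$.
\item[(2)] \textup{(Brendle, Margalit, and Putman \cite{BMP})} The kernel of $\rho$ is the normal closure of $\Delta_3^4$ and $\Delta_5^4$.
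\item[(3)] \textup{(Mennicke \cite{Men})} The group $\Sp[k]$ is generated by the elements $t_v^k$ with $v$ primitive.
\item[(4)] \textup{(Beyl \cite{Bey})} For odd $n$, the Schur multiplier of $\SL_2(\Z/n)$ is trivial.
\end{enumerate}
\end{theorem}

The next lemma is known; it follows from \cite{BH} and Theorem \ref{known}. We include a short proof for odd $n$.

\begin{lemma}\label{kernel}
The map $\rho_n$ is onto for $g\geq1$. For $g\geq2$, its kernel is the normal closure of $\sigma_1^n$, $\Delta_3^4$, and $\Delta_5^4$.
\end{lemma}

\begin{proof}
For $g=1$ the map $\rho$ is itself onto. Let $g\geq2$ and $\Lambda=\rho(B_{2g+1})$. Since $n$ is odd, $\Sp[2]$ surjects onto $\Sp_{2g}(\Z/n)$, and hence so does $\Lambda$. Let $N$ be the normal closure of $t_{e_1}^n$ in $\Lambda$. By Theorem \ref{known}(2), it suffices to show that $N=\Lambda\cap\Sp[n]$.

Identify $(\Z/2)^{2g}$ with the set of even subsets of $\{1,\dots,2g+1\}$ by $e_i\mapsto\{i,i+1\}$. Then $\sigma_i$ acts as the transposition of $i$ and $i+1$. The group $\Sp[2]$ is transitive on the primitive vectors in a given class modulo $2$. Therefore every primitive vector lies in the $\Lambda$-orbit of some $a_k$, and the vectors $u_i$ and $u_i+2u_j$ $(i\neq j)$ lie in the orbit of $e_1$. The identity
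\[
2a_k^2=2\sum_{i\leq k}u_i^2+\sum_{i<j\leq k}\big((u_i+2u_j)^2-u_i^2-4u_j^2\big)
\]
now shows that $t_{a_k}^{2n}\in N$. Thus $t_v^{2n}\in N$ for every primitive $v$, and $\Sp[2n]\subset N$ by Theorem \ref{known}(3).

Since $t_{e_i}^n\equiv t_{e_i}$ modulo $2$, every $M\in\Lambda$ is congruent modulo $2$ to some $M'\in N$. If moreover $M\in\Sp[n]$, then $M^{-1}M'\in\Sp[2n]$, so $M\in N$. The reverse inclusion is clear.
\end{proof}

\subsection{Removing the five-strand twist}

The following lemma is the key to the Main Theorem. It is false for $n=3$, where $\Delta_5^4$ represents the Chen link.

\begin{lemma}\label{five}
If $\gcd(n,6)=1$, then $\Delta_5^4=1$ in the group $E=B_5/(\sigma_1^n,\Delta_3^4)$.
\end{lemma}

\begin{proof}
Let $z\in E$ be the image of $\Delta_5^4$. It is central, so by Lemma \ref{kernel} the map $\pi\colon E\to\Sp_4(\Z/n)$ induced by $\rho_n$ is onto with central kernel $Z=\langle z\rangle$. Consider the subgroups $E_3=\langle\sigma_1,\sigma_2\rangle$ and $E_4=\langle\sigma_1,\sigma_2,\sigma_3\rangle$ of $E$. Their abelianizations are cyclic of order dividing both $n$ and $12$, so both subgroups are perfect. We will show that $E_4\cap Z=1$ and that $z\in E_4$.

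\smallskip
\noindent\emph{Step 1: $\pi$ maps $E_4$ isomorphically onto the stabilizer $J$ of $a_2$.}
The group $\pi(E_3)$ is the copy of $\SL_2(\Z/n)$ acting on the span of $a_1,b_1$. Thus $E_3$ is a perfect central extension of $\SL_2(\Z/n)$, and $\pi$ is injective on $E_3$ by Theorem \ref{known}(4).

Since $e_1,e_2,e_3$ are orthogonal to $a_2$, we have $\pi(E_4)\subset J$. Recall that $J=H\rtimes\SL_2(\Z/n)$, where $H$ is the Heisenberg group of order $n^3$ acting trivially on $a_2^\perp/\langle a_2\rangle$. Its center $\langle t_{a_2}\rangle$ is central in $J$. Put $x=\sigma_3\sigma_1^{-1}$ and $y=\sigma_2x\sigma_2^{-1}$. Then $\pi(x),\pi(y)\in H$, and
\[
\pi(x)\colon(a_1,b_1)\mapsto(a_1,\ b_1+a_2),\qquad
\pi(y)\colon(a_1,b_1)\mapsto(a_1-a_2,\ b_1+a_2).
\]
These two elements generate $H$ modulo its center, and their commutator is $t_{a_2}^{\pm2}$. As $n$ is odd, they generate $H$. Hence $\pi(E_4)=J$.

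Let $c=[x,y]$. Since $\pi(c)$ is central in $J$, the map $h\mapsto[c,h]$ is a homomorphism $E_4\to Z$. It is trivial because $E_4$ is perfect, so $c$ is central in $E_4$. Also $x^n=y^n=1$, since $\sigma_1$ and $\sigma_3$ commute. Therefore $\langle x,y\rangle$ has at most $n^3$ elements. In $B_4$, the elements $x$ and $y$ generate the kernel of the retraction $B_4\to B_3$ with $\sigma_3\mapsto\sigma_1$ \cite{Gas}. So $E_4=\langle x,y\rangle E_3$ and $|E_4|\leq n^3|\SL_2(\Z/n)|=|J|$. This completes Step 1.

\smallskip
\noindent\emph{Step 2: transvections have canonical lifts.}
The stabilizer of $e_1$ in $\Sp_4(\Z/n)$ is conjugate to $J$, so it is perfect. On its preimage in $E$, the map $h\mapsto[h,\sigma_1]$ is a homomorphism to $Z$ that is trivial on $Z$. Hence it is trivial. For $v$ in the orbit of $e_1$ we may therefore define
\[
\tau_v=h\sigma_1h^{-1},\qquad\text{where $h\in E$ is any element with }\pi(h)e_1=v.
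\]
Then $\pi(\tau_v)=t_v$, and $h\tau_vh^{-1}=\tau_{\pi(h)v}$ for all $h\in E$. If $\lambda$ is a unit of $\Z/n$ and $k\in\Z/n$, some element of $J$ sends $a_1=e_1$ to $\lambda a_1+ka_2$. Consequently
\begin{equation}\label{inE4}
\tau_{\lambda a_1+ka_2}\in E_4\qquad\text{for every unit $\lambda$ and every $k$.}
\end{equation}

\smallskip
\noindent\emph{Step 3: a formula for $z$.}
Put
\[
X=\Delta_4^2\sigma_1^{-2}\sigma_3^{-2},\qquad \iota=(\sigma_3\sigma_4)^3,\qquad \iota'=(\sigma_3\sigma_4)^{-1}(\sigma_1\sigma_2)^3(\sigma_3\sigma_4).
\]
Using $(\sigma_i\sigma_{i+1})^3=\sigma_i^2\cdot\sigma_{i+1}\sigma_i^2\sigma_{i+1}$, we compute in $B_5$:
\[
\Delta_5^2=\Delta_4^2\,\sigma_4\sigma_3\sigma_2\sigma_1^2\sigma_2\sigma_3\sigma_4
=\Delta_4^2\,(\sigma_4\sigma_3^2\sigma_4)\,(\sigma_3\sigma_4)^{-1}(\sigma_2\sigma_1^2\sigma_2)(\sigma_3\sigma_4)
=X\iota\iota'.
\]
This is a lantern relation. In $E$ we have $\iota^2=(\iota')^2=1$. Squaring $\iota'=\iota X^{-1}\Delta_5^2$ gives
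\begin{equation}\label{zformula}
z=X\cdot\iota X\iota^{-1}.
\end{equation}

\smallskip
\noindent\emph{Step 4: $z\in E_4$.}
The chain relation gives $\rho(\Delta_4^2)=t_{a_2}^2$, so $\pi(X)$ is a product of transvections along vectors of $A$. The squares of the vectors
\[
e_1=a_1,\qquad e_3=-a_1+a_2,\qquad e_1+2e_3=-a_1+2a_2
\]
span the symmetric square of $A$ modulo $n$. The corresponding lifts lie in $E_4$ by \eqref{inE4}, and so does $X$. By Step 1, $X$ is a product of powers of $\tau_{e_1}$, $\tau_{e_3}$, and $\tau_{e_1+2e_3}$.

Now $\pi(\iota)$ fixes $e_1$ and negates $e_3$. So $\iota X\iota^{-1}$ is a product of powers of the lifts $\tau_v$ for
\[
v=a_1,\qquad v=a_1-a_2,\qquad v=3a_1-2a_2.
\]
Because $3$ is a unit, all three lie in $E_4$ by \eqref{inE4}. Thus $z\in E_4$ by \eqref{zformula}, and $z=1$ by Step 1.
\end{proof}

\begin{corollary}\label{presentation} \
\begin{enumerate}
\item[(1)] If $\gcd(n,6)=1$ and $g\geq2$, then $\rho_n$ induces an isomorphism
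\[
B_{2g+1}/\big(\sigma_1^n,\ (\sigma_1\sigma_2)^6\big)\cong\Sp_{2g}(\Z/n).
\]
\item[(2)] If $\gcd(n,6)=1$, then a $\Delta_5^4$-move is a composition of $n$-moves and $\Delta_3^4$-moves.
\item[(3)] Let $n$ be odd and $g\geq1$. If $\beta,\beta'\in B_{2g+1}$ satisfy $\rho_n(\beta)=\rho_n(\beta')$, then replacing $\beta$ by $\beta'$ inside a link or tangle preserves its $\approx_n$-class.
\end{enumerate}
\end{corollary}

\begin{proof}
Lemmas \ref{kernel} and \ref{five} give (1), (2), and the case $g\geq2$ of (3). If $g=1$, push a finger of the link alongside the braid to supply two more strands. The resulting $5$-braids have the same image in $\Sp_4(\Z/n)$.
\end{proof}

\subsection{Rearrangements of plats}

We read braid words from top to bottom.

\begin{definition}
Let $\beta\in B_{2g+1}$. Add a straight strand on the right, and join the bottom endpoints $2i-1$ and $2i$ by a cup for $1\leq i\leq g+1$. The result is a rational $(g+1)$-tangle $R(\beta)$. Joining the top endpoints in the same way by caps gives a link $\pl(\beta)$.
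\end{definition}

Every tangle is obtained from some $R(\beta)$ by repeatedly capping its two leftmost endpoints. To see this, bend the last endpoint downwards, and pull all maxima to the top left and all minima to the bottom left. Applying this to a link cut open at one point shows that every link has the form $\pl(\beta)$.

Regarding $\beta$ as an element of $B_{2g+3}$, we have
\begin{equation}\label{stab}
\pl(\beta\sigma_{2g+2}^{\pm1})=\pl(\beta),\qquad
\rho(\beta\sigma_{2g+2}^{\pm1})=\rho(\beta)\oplus\begin{pmatrix}1&0\\ \pm1&1\end{pmatrix}.
\end{equation}
Indeed, the new crossing is nugatory, and $a_{g+1},b_{g+1}$ are orthogonal to $e_1,\dots,e_{2g}$.

Let $K\subset B_{2g+1}$ be the subgroup generated by
\[
\sigma_{2i-1},\qquad w_i=\sigma_{2i}\sigma_{2i-1}^2\sigma_{2i}\quad(1\leq i\leq g),\qquad
s_i=\sigma_{2i}\sigma_{2i-1}\sigma_{2i+1}\sigma_{2i}\quad(1\leq i<g).
\]
These braids twist a cup, carry a strand around a cup, and exchange two cups, respectively; compare \cite{Hil}. Each of them slides off the cups, and also off the caps. So $R(\beta h)=R(\beta)$ and $\pl(h'\beta h)=\pl(\beta)$ for $h,h'\in K$.

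\begin{lemma}\label{hilden}
The group $\rho_n(K)$ equals $P=\{M\in\Sp_{2g}(\Z/n): MA=A,\ \det(M|_A)=\pm1\}$.
\end{lemma}

\begin{proof}
Direct calculation gives the action on $A$. The braid $\sigma_{2i-1}$ acts trivially, and $s_i$ exchanges $u_i$ and $u_{i+1}$. The braid $w_i$ sends $u_i$ to $-u_i$ and, if $i<g$, sends $u_{i+1}$ to $u_{i+1}+2u_i$. All other $u_j$ are fixed. Hence $\rho_n(K)\subset P$.

The $s_i$ and $w_g$ give all signed permutations of the $u_i$. For $g\geq2$, the braid $w_1$ then gives all elementary matrices with off-diagonal entry $2$. Since $n$ is odd, we obtain every automorphism of $A$ of determinant $\pm1$. Conjugating $t_{u_1}$, we find $t_{u_i}$ and $t_{u_i+u_j}$ in $\rho_n(K)$. These generate the subgroup of $P$ that acts trivially on $A$.
\end{proof}

\section{Reduction process}

We now reduce every link, and then every tangle, to a standard one. For links this is a double coset computation of the kind used for symplectic Heegaard splittings in \cite{BJP}.

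\subsection{Links}

For a symmetric $g\times g$ matrix $S$ over $\Z/n$, choose $\beta\in B_{2g+1}$ with
\[
\rho_n(\beta)=U(S):=\begin{pmatrix}I&0\\S&I\end{pmatrix},
\]
and let $L(S)$ be the $\approx_n$-class of $\pl(\beta)$. This is well defined by Corollary \ref{presentation}(3). For $S=\diag(k_1,\dots,k_g)$ we may take $\beta=\sigma_2^{k_1}\sigma_4^{k_2}\cdots\sigma_{2g}^{k_g}$. So in this case $L(S)$ is the class of a connected sum $T(2,k_1)\#\cdots\#T(2,k_g)$ of torus links.

\begin{lemma}\label{reduction} \
\begin{enumerate}
\item[(1)] If $S$ and $S'$ are stably congruent over $\Z/n$, then $L(S)=L(S')$.
\item[(2)] Every link belongs to $L(S)$ for some diagonal matrix $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Corollary \ref{presentation}(3) and Lemma \ref{hilden}, the class of $\pl(\beta)$ depends only on the double coset $P\rho_n(\beta)P$.

(1) If $\det Q=\pm1$, then $\diag((Q^T)^{-1},Q)$ lies in $P$ and conjugates $U(S)$ to $U(QSQ^T)$. The equality $L(S\oplus(\pm1))=L(S)$ follows from \eqref{stab}.

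(2) Write the link as $\pl(\beta)$. Let $C$ and $D$ be the upper left and lower left blocks of $\rho_n(\beta)$. We claim that $C+YD$ is invertible for some symmetric $Y$. By the Chinese remainder theorem, and since invertibility can be tested modulo primes, we may check this over a field. After replacing $(C,D)$ by $(Q_1CQ_2,(Q_1^T)^{-1}DQ_2)$ for suitable invertible $Q_1,Q_2$, we have $D=\diag(I,0)$. The matrix $C^TD$ is symmetric, so $C=\left(\begin{smallmatrix}C_1&0\\ *&C_2\end{smallmatrix}\right)$ with $C_1$ symmetric. The columns of $\binom CD$ are independent, so $C_2$ is invertible. Then $Y=\diag(I-C_1,0)$ proves the claim.

Let $\lambda=\det(C+YD)^{-1}$. Stabilize once by \eqref{stab}, with the positive sign, and multiply on the left by
\[
\begin{pmatrix}I&Y\oplus(\lambda-1)\\0&I\end{pmatrix}\in P.
\]
We obtain a symplectic matrix $M$ whose upper left block $C'=(C+YD)\oplus(\lambda)$ has determinant $1$. If $D'$ is its lower left block, then $S=D'(C')^{-1}$ is symmetric and $U(-S)M\in P$. So the link belongs to $L(S)$.

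Finally, a symmetric matrix over $\Z/p^k$, with $p$ odd, is congruent to a diagonal one. Rescaling one basis vector makes the change of basis have determinant $1$. By the Chinese remainder theorem and (1), we may take $S$ diagonal.
\end{proof}

For a prime modulus the list of standard links is short. Let $T_r$ denote the trivial link of $r$ components.

\begin{corollary}\label{prime}
Let $p$ be an odd prime. Every link is $\approx_p$-equivalent to $T_{d+1}\#T(2,k)$ for some $d\geq0$ and $k\not\equiv0$ modulo $p$. Moreover, for $k,k'\not\equiv0$ modulo $p$,
\[
T_{d+1}\#T(2,k)\#T(2,k')\approx_pT_{d+1}\#T(2,kk').
\]
\end{corollary}

\begin{proof}
A nondegenerate binary quadratic form over $\F_p$ represents $1$. So $\diag(k,k')$ is congruent to $\diag(1,kk')$ by a matrix of determinant $1$, and hence is stably congruent to $(kk')$. Apply Lemma \ref{reduction}, noting that $T(2,0)=T_2$.
\end{proof}

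\subsection{Tangles}

Let $p\geq5$ be prime. We write $\simeq$ for the equivalence relation on tangles generated by isotopy, $\Delta_3^4$-moves, and all $p/q$-moves with $p\nmid q$. By Corollary \ref{presentation}(2), $\approx_p$ implies $\simeq$. To $\beta\in B_{2g+1}$ we associate the Lagrangian $W(\beta)=\rho_p(\beta)A\subset\F_p^{2g}$. Every Lagrangian arises in this way, because $\rho_p$ is onto.

\begin{lemma}\label{lagrangian}
We have $R(\beta)\simeq R(\beta')$ if and only if $W(\beta)=W(\beta')$.
\end{lemma}

\begin{proof}
Suppose that $W(\beta)=W(\beta')$. Then $\rho_p(\beta^{-1}\beta')$ preserves $A$; let the integer $q$ represent its determinant on $A$. Choose $\gamma\in\langle\sigma_1,\sigma_2\rangle$ with $\rho(\gamma)a_1=qa_1+pb_1$. The matrix $\rho_p(\gamma)$ also preserves $A$ and has determinant $q$ on it. By Lemma \ref{hilden}, $\rho_p(\beta')=\rho_p(\beta\gamma h)$ for some $h\in K$. Hence $R(\beta')\approx_pR(\beta\gamma)$.

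The two leftmost cups form the $0$-tangle. The braids $\sigma_2$ and $\sigma_1$ act on the fraction of this $2$-tangle by $r\mapsto r+1$ and $1/r\mapsto1/r-1$, up to a global sign convention. This is also how they act on the slopes of lines in the span of $a_1,b_1$. So $\gamma$ turns the two cups into the tangle $\pm p/q$, and $R(\beta\gamma)\simeq R(\beta)$.

For the converse, consider the colors of the first $2g+1$ top endpoints under Fox $p$-colorings, modulo constant colorings. Identify this quotient of $\F_p^{2g+1}$ with $\F_p^{2g}$ by sending $e_i$ to the indicator vector of $\{i,i+1\}$. The coloring rule $(c_i,c_{i+1})\mapsto(2c_i-c_{i+1},c_i)$ is then $t_{e_i}$, and the colorings of the cups form $A$. Thus the boundary colorings of $R(\beta)$ form $W(\beta)$; this is the Lagrangian of a tangle introduced in \cite{DJP}. Boundary colorings are preserved by $p/q$-moves \cite{P-1}. They are preserved by $\Delta_3^4$-moves because $\Delta_3^4$ acts trivially on colors.
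\end{proof}

\begin{lemma}\label{cap}
Let $\beta\in B_{2g+1}$ with $g\geq1$. The tangle obtained by capping the two leftmost endpoints of $R(\beta)$ is $\simeq$-equivalent to $R(\tilde\beta)$ for some $\tilde\beta\in B_{2g-1}$, possibly with one additional trivial component.
\end{lemma}

\begin{proof}
Let $B'=\langle\sigma_3,\dots,\sigma_{2g}\rangle\cong B_{2g-1}$, and let $V\subset\F_p^{2g}$ be the span of $e_3,\dots,e_{2g}$. Then $V$ is symplectic, $e_1^\perp=\langle e_1\rangle\oplus V$, and $\rho_p(B')=\Sp(V)$ by Lemma \ref{kernel}. It follows that every Lagrangian containing $e_1$ equals $W(\beta')$ for some $\beta'\in B'$. The tangle $R(\beta')$ consists of a cup on the first two endpoints and a rational tangle $R'$ beside it. By Lemma \ref{lagrangian}, this settles the case $e_1\in W(\beta)$, where the cap and the cup form a trivial component.

Now let $G$ be the subgroup generated by $B'$, $\sigma_1$, and $w_1$. The cap absorbs $\sigma_1$ and $w_1$. So a cap on top of an element of $G$ is isotopic to a braid on the remaining strands on top of the cap.

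We claim that $G$ is transitive on the lines of $\F_p^{2g}$ that are not orthogonal to $e_1$. Choose $f\in V^\perp$ with $\langle e_1,f\rangle=1$. Each such line has a unique generator $f+v+ke_1$ with $v\in V$. Powers of $\sigma_1$ change $k$ arbitrarily, and $B'$ is transitive on the nonzero $v$. This proves the claim for $g=1$. For $g\geq2$, we have $e_2\equiv f+v_0$ modulo $e_1$, where $v_0\neq0$ because $\langle e_2,e_3\rangle\neq0$. Modulo $e_1$, the braid $w_1$ negates $e_2$ and fixes $v_0$, so it sends $f$ to $-(f+2v_0)$. This joins the orbits $v=0$ and $v\neq0$, and proves the claim.

Suppose that $e_1\notin W(\beta)$. Then $W(\beta)\not\subset e_1^\perp$, so $e_2\in W(h^{-1}\beta)$ for some $h\in G$. Since $\rho(\sigma_1\sigma_2)e_1=e_2$, we get $W(\beta)=W(h\sigma_1\sigma_2\beta')$ for some $\beta'\in B'$. Hence $R(\beta)\simeq R(h\sigma_1\sigma_2\beta')$. Slide the cap through $h\sigma_1$. The cap, the crossing $\sigma_2$, and the cup of $R(\beta')$ then form a kink in a single strand. What remains is a braid on top of $R'$.
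\end{proof}

\section{Goeritz form of a link}

It remains to tell the standard links apart. We recall the Goeritz form, check that it survives our moves, and then assemble the proof of Theorem \ref{Main}.

\subsection{Classical Goeritz matrices}

Take a connected link diagram with a checkerboard coloring. Assign a variable to each white region, and set one of the variables equal to $0$. The \emph{Goeritz matrix} is the matrix of the quadratic form
\[
\sum_c\eta(c)\,(x_c-x'_c)^2,
\]
where $c$ runs over the crossings and $x_c,x'_c$ are the variables of the white regions at $c$. Here $\eta(c)=1$ if $c$ looks like a generator $\sigma_i$ with white regions on its left and right, and $\eta(c)=-1$ if the white regions are above and below.

\begin{theorem}[\cite{Goe,Kyl,GL}]\label{goeritz}
All Goeritz matrices of a link are stably congruent over $\Z$.
\end{theorem}

For example, coloring the spaces inside the cups white shows that $\pl(\sigma_2^{k_1}\cdots\sigma_{2g}^{k_g})$, with all $k_i\geq1$, has a Goeritz matrix congruent to $\diag(k_1,\dots,k_g)$.

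\subsection{Goeritz matrices and our moves}

\begin{lemma}\label{invariance} \
\begin{enumerate}
\item[(1)] An $n$-move preserves the stable congruence class of the Goeritz matrix modulo $n$.
\item[(2)] The $\Delta_3^4$-move and the $\Delta_5^4$-move preserve its stable congruence class over $\Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Theorem \ref{goeritz}, we may use any convenient connected diagrams and colorings.

(1) Color the regions on the two sides of the twist white, with variables $x$ and $x'$. The move changes the form by $\pm n(x-x')^2$.

(2) Let $k\in\{3,5\}$. Let $\delta_o$ and $\delta_e$ be the products of the generators of $B_k$ with odd and even index, respectively. Then $\Delta_k^4=(\delta_o\delta_e)^{2k}$. Using second Reidemeister moves, we may regard the move as replacing $\delta_e$ by $\delta_e(\delta_o\delta_e)^{2k}$ in a connected diagram.

Color the region to the left of the braid white, and set its variable equal to $0$. Let $x$ and $x'$ be the vectors of variables of the other white regions directly above and below $\delta_e$. The move replaces the summand $-|x-x'|^2$ of the form by
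\[
F=-\sum_{i=0}^{2k}|y_i-y_{i+1}|^2+\sum_{i=1}^{2k}y_i^TNy_i,\qquad y_0=x,\quad y_{2k+1}=x'.
\]
Here $y_1,\dots,y_{2k}$ are vectors of new variables, $N=(1)$ for $k=3$, and $N=\left(\begin{smallmatrix}2&-1\\-1&1\end{smallmatrix}\right)$ for $k=5$. The equations for a critical point of $F$ in the new variables are
\[
y_{i+1}=(2I-N)y_i-y_{i-1}.
\]
The eigenvalues of $2I-N$ are of the form $2\cos\theta$, with $\theta=\pi/3$ for $k=3$ and $\theta=\pi/5,\ 3\pi/5$ for $k=5$. So every solution of the recurrence has period $2k$.

In particular, the solution with $y_0=x$ and $y_1=x'$ satisfies $y_{2k}=x$ and $y_{2k+1}=x'$. It is a critical point that depends on $x,x'$ linearly over $\Z$. By Euler's identity for the quadratic form $F$, the critical value is
\[
-x\cdot(x-y_1)-x'\cdot(x'-y_{2k})=-|x-x'|^2.
\]
Translating the new variables by this critical point shows that the new Goeritz matrix is congruent over $\Z$ to the direct sum of the old one and the matrix $N'$ of $F|_{x=x'=0}$. Diagonalizing $2I-N$ splits $N'$ into tridiagonal blocks, which gives
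\[
\det N'=\prod_\theta\frac{\sin(2k+1)\theta}{\sin\theta}=1.
\]
Thus $N'\oplus(1)\oplus(-1)$ is odd, indefinite, and unimodular, and so it is congruent to a diagonal matrix with entries $\pm1$.
\end{proof}

\subsection{Proof of the Main Theorem}

\begin{proof}[Proof of Theorem \ref{Main}] \
\begin{enumerate}
\item[(1)] Let $p=2r+1$ with $r\in\{2,3\}$. In both cases the allowed moves are the $\pm p/2$-moves, the $\pm p/r$-moves, and the $\Delta_3^4$-move.

First, a $p$-move is a composition of these; for $p=5$ this is well known \cite{P-2}. Indeed, a $p/2$-move takes the $0$-tangle to $p/2$. The matrix
\[
\begin{pmatrix}1&0\\-1&1\end{pmatrix}\begin{pmatrix}2&-p\\1&-r\end{pmatrix}\in\SL_2(\Z)
\]
sends the column vector $(p,2)$ to $(0,1)$ and $(p,1)$ to $(p,-r)$. It is realized by an orientation preserving homeomorphism of the ball that permutes the four endpoints. Hence passing from $p/2$ to $p/1$ is a $-p/r$-move.

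By Corollaries \ref{presentation}(2) and \ref{prime}, the allowed moves therefore reduce any link to $T_{d+1}\#T(2,k)$ with $p\nmid k$. The denominator closure of the $0$-tangle is the trivial knot, and that of the tangle $p/2$ is the Hopf link $T(2,2)$. So a $p/2$-move adds a connected summand $T(2,2)$. By Corollary \ref{prime}, this replaces $k$ by $2k$. Since $2$ and $-1$ generate $\F_5^\times$ and $\F_7^\times$, we can reach $k\equiv\pm1$ modulo $p$. Then $p$-moves turn the link into $T_{d+1}$.

\item[(2)] By Lemma \ref{invariance}, $\approx_n$-equivalent links have stably congruent Goeritz matrices modulo $n$. Conversely, suppose that two links have this property. By Lemma \ref{reduction}(2), they belong to $L(S)$ and $L(S')$ for diagonal matrices $S$ and $S'$. By Lemma \ref{invariance} and the example after Theorem \ref{goeritz}, $S$ and $S'$ are stably congruent to their Goeritz matrices modulo $n$, and hence to each other. So $L(S)=L(S')$ by Lemma \ref{reduction}(1).

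If $3\nmid n$, the $\Delta_5^4$-moves can be omitted by Corollary \ref{presentation}(2). If $3\mid n$, then $n$-moves and $\Delta_3^4$-moves are compositions of $3$-moves, since $\Delta_3^4=1$ in $B_3/(\sigma_1^3)\cong\SL_2(\F_3)$. The closure of $\Delta_5^4$ is one $\Delta_5^4$-move away from $T_5$, but it is not $3$-move equivalent to any trivial link \cite{DP1}. So these moves cannot be omitted.

\item[(3)] Every $m$-tangle is obtained from some $R(\beta)$ by repeated capping. By Lemma \ref{cap}, it is equivalent to $R(\tilde\beta)$ for some $\tilde\beta\in B_{2m-1}$, possibly with additional trivial components. No such component can appear for a rational $m$-tangle: every rational $m$-tangle has exactly $p^m$ Fox $p$-colorings, and the moves preserve this number. By Lemma \ref{lagrangian}, the classes of rational $m$-tangles therefore correspond bijectively to the Lagrangian subspaces of $\F_p^{2m-2}$. There are $\prod_{i=1}^{m-1}(p^i+1)$ of these.\qedhere
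\end{enumerate}
\end{proof}

\section{Future directions}

Our arguments use that $n$ is odd. For even $n$, the moves preserve the number of components and $\rho_n$ is not onto in general, so the components have to be tracked along with the Goeritz form. Nakanishi's theorem on $4$-moves and $\Delta_3^4$-moves suggests that this case is also tractable.

\begin{problem}
Classify links up to $n$-moves and $\Delta_3^4$-moves for even $n$ not divisible by $3$.
\end{problem}

Theorem \ref{Main}(1) does not say how many $\Delta_3^4$-moves a given link requires. The Burnside groups of \cite{DP2} show that this number is sometimes positive.

\begin{problem}
Allow $(2,2)$-moves freely. Is the number of $\Delta_3^4$-moves needed to reach a trivial link bounded in terms of the number of Fox $5$-colorings?
\end{problem}

\end{document}
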